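\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,bbm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\Ndb}{{\mathbb N}}
\newcommand{\Zdb}{{\mathbb Z}}
\newcommand{\Rdb}{{\mathbb R}}
\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Tdb}{{\mathbb T}}
\newcommand{\Ddb}{{\mathbb D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Quasianalytic traces and Jensen measures]{On quasianalytic traces and Jensen measures for noncommutative function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be a tracial state on a $C^*$-algebra. Blecher and Labuschagne proved a Jensen equality for $\tau$-preserving $D$-characters under a restriction on the spectral radius, and asked what is needed for Jensen measures to exist in general. For a normal trace on a von Neumann algebra we determine exactly when the restriction can be dropped. The condition is $\sum_n n^{-2}\ln t_n=-\infty$, where $t_n$ is the least trace that remains after removing at most $n$ orthogonal minimal projections. We also settle their question in this setting: all $\tau$-preserving $D$-characters have Jensen measures if and only if the noncommutative summand of the algebra satisfies the same condition. Both sufficiency statements hold for arbitrary $C^*$-algebras, while Jensen measures can fail to exist in every infinite dimensional simple unital $C^*$-algebra with a trace. For a general trace we replace the spectral radius hypothesis by the best possible condition on the spectrum. The main tool is the solution of a complex moment problem with prescribed masses.
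\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a unital $C^*$-algebra, $A$ is a closed subalgebra of $M$, and $D$ is a $C^*$-subalgebra of $A$ containing the identity $\I$ of $M$. Following \cite{BL}, a $D$-\emph{character} is a contractive homomorphism $\Phi:A\to D$ which fixes $D$ pointwise. If $\tau$ is a tracial state on $M$, then $\Phi$ is $\tau$-\emph{preserving} if $\tau\circ\Phi=\tau$ on $A$. We write
$$\Delta_\tau(a)=\inf_{\epsilon>0}\,\exp\tau(\ln(|a|+\epsilon\I))$$
for the Fuglede-Kadison determinant. A tracial state $\psi$ on $M$ is a \emph{Jensen measure} for $\Phi$ if it satisfies the \emph{Jensen inequality}
$$\Delta_\psi(\Phi(a))\le\Delta_\psi(a),\qquad a\in A.$$

When $M=C(K)$ and $D=\Cdb\I$ these are the usual notions from the theory of uniform algebras \cite{Gam}. There a given representing measure need not be a Jensen measure, but a theorem of Bishop \cite{Bis} says that every character has one. In the noncommutative theory the inequality was conjectured by Arveson \cite{Arv} for finite subdiagonal algebras, proved for them by Labuschagne \cite{Lab}, and refined by Nayak \cite{Nay}; see also \cite[Section 8]{BLrm}. Subdiagonal algebras are very large, in that $A+A^*$ is weak* dense in $M$. For arbitrary $A$, Blecher and Labuschagne \cite[Theorem 2.1]{BL} proved that
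\begin{equation}\label{ball}
\Delta_\tau(\I+x)=1\quad\text{if }\tau(x^m)=0\text{ for all }m\in\Ndb\text{ and }r(x)\le1,
\end{equation}
where $r(x)$ is the spectral radius. Applied to the kernel of a $\tau$-preserving $D$-character this is their \emph{ball-Jensen equality}. After that theorem they ask which conditions, if any, are needed for $D$-characters to have Jensen measures.

We show that a single condition governs both this question and the removal of the hypothesis $r(x)\le1$. Let $N$ be a von Neumann algebra with a faithful normal trace $\tau$ such that $\tau(\I)\le1$, and set
$$t_n(N)=\inf\{\tau(\I-e): e\text{ is a sum of at most $n$ orthogonal minimal projections}\}.$$
The empty sum is allowed. We call $N$, or its trace, \emph{quasianalytic} if
\begin{equation}\label{qa}
\sum_{n=1}^\infty\frac{\ln t_n(N)}{n^2}=-\infty .
\end{equation}
Here $\ln0=-\infty$, so that finite dimensional algebras, including $(0)$, are quasianalytic.

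Our main result is Theorem \ref{main}. For a von Neumann algebra $M$ with a faithful normal tracial state, it says that \eqref{ball} holds with no restriction on $r(x)$ if and only if $M$ is quasianalytic. This is also equivalent to the full Jensen inequality, and to the full Jensen equality, for all $\tau$-preserving $D$-characters. In Theorem \ref{bishop} we show that all such $D$-characters have Jensen measures if and only if the noncommutative summand of $M$ is quasianalytic. The sufficiency in both theorems holds for every $C^*$-algebra, so that the second contains Bishop's theorem. Necessity holds for $C^*$-algebras as well, except possibly when the relevant part of the trace is atomic. In that case we show by example that the von Neumann completion does not determine the answer, and we have only the criterion of Proposition \ref{minimax}, which applies to each individual $D$-character.

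In Section \ref{general} we find the best condition on the spectrum under which \eqref{ball} holds for every trace. Section \ref{moments}, the core of the paper, concerns atomic measures which annihilate the polynomials. Such measures were discovered by Wolff \cite{Wol}. Beurling \cite{Beu} showed that their masses cannot decay geometrically, and the sharp uniqueness theorem, with a logarithmic sum as in \eqref{qa}, is due to Sibilev \cite{Sib}. Our positive results rest on a local form of Sibilev's theorem. For the converse it is not enough to know that his condition is sharp, since we cannot choose the masses: they are dictated by the trace, and may be very irregular. We prove that for \emph{any} positive masses violating \eqref{qa}, every sequence in the unit disk is a moment sequence. The use of Brouwer's theorem for moment equations with given weights is an idea from the theory of spherical designs \cite{BRV,EEGGP}. Section \ref{diffuse} provides a substitute for this result in $C^*$-algebras, and the two main theorems are proved in Sections \ref{jensen} and \ref{existence}.

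We end this introduction with notation. Given a tracial state $\tau$ on $M$, let $\pi$ be its GNS representation and $N=\pi(M)''$. We write $\tau$ also for the induced faithful normal trace on $N$, so that $\Delta_\tau(a)=\Delta_\tau(\pi(a))$. If $M$ is a von Neumann algebra and $\tau$ is normal, then $N$ is a direct summand of $M$. We decompose $N=N_{\rm c}\oplus N_{\rm nc}$, where $N_{\rm c}$ is the largest commutative summand.

The determinant is multiplicative, $*$-invariant, increasing on $M_+$, and upper semicontinuous in norm \cite[Lemma 1.3]{BL}. It vanishes at $a$ if $\pi(a)$ has a nontrivial kernel. The Brown measure \cite{Brown} of $\pi(a)$ is a probability measure $\mu_a$ on the spectrum $\sigma(a)$ with
$$\int z^m\,d\mu_a(z)=\tau(a^m),\qquad \int\ln|z-\lambda|\,d\mu_a(z)=\ln\Delta_\tau(a-\lambda\I).$$
If $N$ is atomic, then $N=\prod_iM_{k_i}$ and $\tau=\sum_i\alpha_i{\rm Tr}_i$, and we write $\pi(a)=(a_i)$. In this case $\ln\Delta_\tau(a)=\sum_i\alpha_i\ln|\det a_i|$, and $\mu_a$ gives mass $\alpha_i$ to each eigenvalue of $a_i$, counted with multiplicity. A quasianalytic algebra is atomic, since \eqref{qa} forces $t_n\to0$.

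The following is a version of \cite[Proposition 4.4.4]{Arv}.

\begin{lemma}\label{arv}
A tracial state $\psi$ on $M$ is a Jensen measure for a $D$-character $\Phi$ if and only if $\Delta_\psi(\I+x)\ge1$ for all $x\in\Ker\Phi$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $a\in A$ and $d=\Phi(a)$. For $\epsilon>0$ the element $(d^*d+\epsilon\I)^{-1}(d^*a+\epsilon\I)$ lies in $\I+\Ker\Phi$. Hence
$$\Delta_\psi(d)^2\le\Delta_\psi(d^*d+\epsilon\I)\le\Delta_\psi(d^*a+\epsilon\I).$$
By upper semicontinuity $\Delta_\psi(d)^2\le\Delta_\psi(d)\Delta_\psi(a)$, and so $\Delta_\psi(d)\le\Delta_\psi(a)$.
\end{proof}

\section{The Jensen equality for a general trace}\label{general}

For compact $K\subset\Cdb$ let $\widehat K$ be its polynomial hull, that is, the union of $K$ and the bounded components of its complement. Each part of the next theorem contains \eqref{ball}.

\begin{theorem}\label{spec}
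\begin{itemize}
\item[{\rm (1)}] If $\Phi$ is a $\tau$-preserving $D$-character on $A$, then $\Delta_\tau(\Phi(a))=\Delta_\tau(a)$ for every $a\in A$ such that $0$ is not an interior point of $\widehat{\sigma(a)}$.
\item[{\rm (2)}] Let $K\subset\Cdb$ be compact, with $0\in\widehat K$. Then $\Delta_\tau(\I+x)=1$ for all $M$, $\tau$ and $x\in M$ with $\sigma(x)\subset K$ and $\tau(x^m)=0$ for $m\in\Ndb$, if and only if $0$ and $-1$ do not lie in the same component of the interior of $\widehat K$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that two probability measures on $\widehat K$ give the same integral to each $z^m$. Their logarithmic potentials agree near $\infty$, hence on the connected set $\Cdb\setminus\widehat K$. A connected set with more than one point is non-thin at each point of its closure \cite[Theorem 3.8.3]{Ran}, so the potentials agree on $\partial\widehat K$ too.

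(1) Take $K=\sigma(a)$. The spectrum of $a$ in $A$ lies in $\widehat K$, hence so does that of $\Phi(a)$. Also $\tau(a^m)=\tau(\Phi(a)^m)$. Thus the potentials of $\mu_a$ and $\mu_{\Phi(a)}$ agree at $0$.

(2) Suppose that $0$ and $-1$ lie in one component $U$. Let $x$ be the coordinate function in $C(\partial U)$, and let $\tau$ be harmonic measure at $0$. Then $\sigma(x)\subset K$ and $\tau(x^m)=0$, but $\ln\Delta_\tau(\I+x)$ is the value $g_U(0,-1)>0$ of the Green function.

Now suppose that they do not, and let $x$ be as in the statement. The first paragraph applies to $\mu_x$ and $\delta_0$, so we may assume that $-1$ lies in a component $V$ of the interior of $\widehat K$, with $0\notin V$. The set $V$ is a Gleason part for the uniform closure of the polynomials on $\widehat K$ \cite[Chapter VI]{Gam}. Hence there are polynomials $q_n$, bounded by $1$ on $\widehat K$, with $q_n(-1)=0$ and $q_n(0)\to1$. Then $\int|1-q_n|^2d\mu_x\le2-2\re q_n(0)\to0$, while by the Schwarz lemma $|q_n|$ is bounded away from $1$ on compact subsets of $V$. So $\mu_x(V)=0$.

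Let $\omega$ be harmonic measure for $V$ at $-1$. The identity $\int\ln|\zeta-z|\,d\omega(\zeta)=\ln|1+z|$ holds for $z\notin\overline V$, and by the first paragraph also for $z\in\partial V\subset\partial\widehat K$. Therefore
$$\ln\Delta_\tau(\I+x)=\iint\ln|\zeta-z|\,d\mu_x(z)\,d\omega(\zeta)=\int\ln|\zeta|\,d\omega(\zeta)=0,$$
as required.
\end{proof}

\section{Quasianalytic traces and a moment problem}\label{moments}

We begin with the form of Sibilev's theorem \cite{Sib} that we need. Since we require a version which allows an arbitrary measure inside a disk, we include a proof, by the length-area method.

\begin{lemma}\label{unique}
Let $\nu$ be a compactly supported complex measure on $\Cdb$ which annihilates the polynomials in $z$, and let $\rho\ge0$. Let $1\ge t_1\ge t_2\ge\cdots\ge0$ satisfy $\sum n^{-2}\ln t_n=-\infty$. Suppose that for each $n$ there is a set $F_n$ of at most $n+1$ points with $|\nu|(\{|z|>\rho\}\setminus F_n)\le t_n$. Then $\nu$ vanishes on $\{|z|>\rho\}$.
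\end{lemma}

\begin{proof}
Fix $\rho'>\rho$ and put $\Omega=\{|z|>\rho'\}$. The Cauchy transform $f(z)=\int(z-\zeta)^{-1}d\nu(\zeta)$ vanishes near $\infty$ and satisfies $\bar\partial f=\pi\nu$. So it suffices to show that $f=0$ a.e.\ on $\Omega$. We write $|E|$ for the area of a set $E$.

Let $Q\ne0$ be a rational function of degree at most $q$ with $Q(\infty)=0$, and let $S_Q(\lambda)=|\{z\in\Omega:|Q(z)|>\lambda\}|$. We claim that
\begin{equation}\label{spread}
\lambda^{1/(2q)}S_Q(\lambda)\ \text{ is nonincreasing for }\lambda>0.
\end{equation}
Let $\ell$ be the length of $C_\lambda=\{z\in\Omega:|Q(z)|=\lambda\}$. The boundary of $\{z\in\Omega:|Q(z)|>\lambda\}$ consists of $C_\lambda$ and arcs of $\partial\Omega$. For almost every $\lambda$ these arcs are covered, up to endpoints, by the radial projection of $C_\lambda$, and so have total length at most $\ell$. Thus $\pi S_Q(\lambda)\le\ell^2$ by the isoperimetric inequality. By the Cauchy-Schwarz inequality and the coarea formula,
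$$\ell^2\le\int_{C_\lambda}|Q'|\,|dz|\int_{C_\lambda}\frac{|dz|}{|Q'|}\le-2\pi q\lambda\,S_Q'(\lambda)$$
almost everywhere. This proves \eqref{spread}.

Choose $\theta\in(\rho/\rho',1)$, and put $L_k=-\ln\max(t_{2^k},\theta^{2^k})$ and $\epsilon_k=e^{-L_k/2}$. Then $(L_k)$ is nonnegative and nondecreasing, and $\sum2^{-k}L_k=\infty$. With $n=2^k$, define $Q_k$ as the sum of two rational functions. The first is the Cauchy transform of the part of $\nu$ on $F_n\cap\{|z|>\rho\}$. The second consists of the first $n$ terms of the Laurent series at $\infty$ of the Cauchy transform of the part of $\nu$ on $\{|z|\le\rho\}$. Then $Q_k(\infty)=0$, and $Q_k$ has degree at most $2^{k+2}$.

For large $k$ the rest of the Laurent series is at most $\epsilon_k/2$ on $\Omega$. What remains of $f-Q_k$ is the Cauchy transform of a measure of norm at most $\epsilon_k^2$. Since $\int_E|z-\zeta|^{-1}dA(z)\le2\sqrt{\pi|E|}$ for every measurable $E$, that transform exceeds $\epsilon_k/2$ in modulus on a set of area at most $16\pi\epsilon_k^2$. Off this set we have $|f-Q_k|\le\epsilon_k$ on $\Omega$.

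Suppose that $f$ is not a.e.\ zero on $\Omega$. Then $s_k=|\{z\in\Omega:|f(z)|>\epsilon_k\}|$ increases to a finite positive limit. Consider a large $k$ with $L_k-L_{k-1}\ge k$. Then $\epsilon_k^2\le e^{-k}$ and $2\epsilon_k<\epsilon_{k-1}/2$, so that
$$S_{Q_k}(2\epsilon_k)\le s_k+16\pi e^{-k},\qquad S_{Q_k}(\epsilon_{k-1}/2)\ge s_{k-1}-16\pi e^{-k}>0.$$
Now \eqref{spread} gives
$$2^{-k-3}\Big(\frac{L_k-L_{k-1}}2-\ln4\Big)\le\ln\frac{s_k+16\pi e^{-k}}{s_{k-1}-16\pi e^{-k}} .$$
The right side is summable over all large $k$. For the other large $k$ we have $L_k-L_{k-1}<k$. Hence $\sum2^{-k}(L_k-L_{k-1})<\infty$, and summation by parts gives the contradiction $\sum2^{-k}L_k<\infty$.
\end{proof}

We turn to the converse. Let $V_d$ be the space of polynomials $p$ of degree at most $d$ with $p(0)=0$, and write $\|p\|_r=\max_{|z|\le r}|p(z)|$. Put $c=1/400$, and note that $e^{-6}<c$. For $r\ge1$ and $\delta>0$ set
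$$\kappa(r,\delta)=r^{6/\delta}\ \text{ if }\delta<6,\qquad\kappa(r,\delta)=0\ \text{ if }\delta\ge6.$$
The plan is to move given masses $w_j$ to points $z_j(p)$, continuously in $p$, so that $\re\sum_jw_j\,p(z_j(p))$ is large. The next lemma provides the paths along which they will move.

\begin{lemma}\label{path}
Let $p\in V_d$, $r\ge1$, $\delta>0$ and $0\le\lambda\le\|p\|_r$. There is a path $\gamma:[0,1]\to\{|z|\le re^{2\delta}\}$ with $\gamma(0)=0$, $|p\circ\gamma|\le\lambda$, and
$$\re p(\gamma(1))\ge c\lambda-\kappa(r,\delta)\|p\|_1 .$$
\end{lemma}

\begin{proof}
We may assume that $\lambda>0$. Choose $\rho\le r$ with $\|p\|_\rho=\lambda$.

First suppose that $\|p\|_{\rho e^{-\delta}}>c\lambda$. Then $\delta<6$ by the Schwarz lemma. The convex increasing function $s\mapsto\ln\|p\|_{e^s}$ increases by less than $6$ on $[\ln\rho-\delta,\ln\rho]$, so its slope is at most $6/\delta$ to the left of this interval. Hence $c\lambda<\|p\|_{\rho e^{-\delta}}\le r^{6/\delta}\|p\|_1$, and the constant path will do.

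Now suppose that $\|p\|_{\rho e^{-\delta}}\le c\lambda$. Choose $\zeta$ with $|\zeta|=\rho$ and $|p(\zeta)|=\lambda$, and let $q(s)=p(\zeta e^{2\delta s})/\lambda$ on the unit disk $\Ddb$. Then $|q(0)|=1$ and $|q(-\frac12)|\le c$. Let $U$ be the component of $\{s\in\Ddb:|q(s)|<1\}$ containing $-\frac12$. It suffices to show that $\re q\ge c$ somewhere in $U$. For then we may go radially from $0$ to $\zeta e^{-\delta}$, and continue along the image of a path in $U$.

If $\re q<c$ on $U$, then $u=\re\sqrt{c-q}$ is harmonic on $U$, and $u\ge(|c-q|/2)^{1/2}$. In particular $u>\frac12$ near $\Ddb\cap\partial U$, where $|q|=1$. So the function $v$ equal to $\min(2u,1)$ on $U$, and to $1$ elsewhere, is nonnegative and superharmonic on $\Ddb$. By the maximum principle every circle $|s|=t<1$ contains a point where $|q|\ge1$, and there $v=1$. For a function with these properties the Beurling-Nevanlinna theorem \cite[Section 4.5]{Ran} asserts that
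$$v(s)\ge\frac2\pi\arcsin\frac{1-|s|}{1+|s|},\qquad s\in\Ddb.$$
Thus $v(-\frac12)>\frac15$. But $v(-\frac12)\le2\sqrt{2c}<\frac15$, a contradiction.
\end{proof}

These paths cannot in general be chosen continuously in $p$. We get around this with Kolmogorov's device of shifted grids \cite{Kol}, which leaves only a few masses in transit for each $p$. Heavier masses are sent to lower levels of $|p|$, so that the same bound controls the loss from each of them.

\begin{lemma}\label{block}
Let $d\ge1$ and $J\ge4000d$ be integers, let $\Gamma>0$, and let $w_1,\dots,w_J\ge\Gamma/J$ have sum $W$. Given $r\ge1$ and $\delta,\epsilon>0$, there are continuous maps $z_j:V_d\to\{|z|\le re^{2\delta}\}$ such that
$$\re\sum_{j=1}^Jw_j\,p(z_j(p))\ge10^{-3}\,\Gamma\|p\|_r-\kappa(r,\delta)W\|p\|_1-\epsilon,\qquad p\in V_d.$$
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(r,\delta)$ and $G(p)=\Gamma\|p\|_r/J$. Let $x_1,\dots,x_{2d}$ be real linear coordinates on $V_d$, and let $h>0$. For each $j$ the hyperplanes $x_k\in h(\Zdb+j/J)$ cut $V_d$ into cubes. The continuous function
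$$\chi_j(p)=\min\Big\{1,\ \frac{2J}h\min_k{\rm dist}\big(x_k(p),h(\Zdb+j/J)\big)\Big\}$$
vanishes on their boundaries. A real number is at distance less than $h/(2J)$ from at most one of the $J$ sets $h(\Zdb+j/J)$. So for each $p$ we have $\chi_j(p)=1$ for all but at most $2d$ indices $j$.

For a cube of the $j$th grid with center $p_0$, let $\gamma$ be the path given by Lemma \ref{path} for $p_0$ and $\lambda=G(p_0)/w_j\le\|p_0\|_r$. On that cube set $z_j(p)=\gamma(\chi_j(p))$. As all the paths start at $0$, this defines a continuous map on $V_d$. On the cube we have $\|p-p_0\|_{re^{2\delta}}=O(h)$, with a constant independent of the cube. Hence if $h$ is small enough, then for all $p$ and $j$,
$$w_j\re p(z_j(p))\ge\begin{cases}cG(p)-\kappa w_j\|p\|_1-\epsilon/J&\text{if }\chi_j(p)=1,\\-G(p)-\epsilon/J&\text{otherwise.}\end{cases}$$
Sum over $j$, and note that $(J-2d)c-2d\ge10^{-3}J$.
\end{proof}

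Next we group the projections of an algebra into blocks to which the last lemma applies.

\begin{lemma}\label{select}
Let $N$ be a von Neumann algebra with a faithful normal trace $\tau$, with $\tau(\I)\le1$. If $N$ is not quasianalytic, then there are integers $4000\le J_1<J_2<\cdots$, numbers $\Gamma_l>0$, and mutually orthogonal projections $e_{lj}\in N$, for $l\in\Ndb$ and $1\le j\le J_l$, such that
$$\tau(e_{lj})\ge\frac{\Gamma_l}{J_l},\qquad W_l:=\sum_j\tau(e_{lj})\le\exp(-2^{l-1}),\qquad\sum_l\frac{\ln(1/\Gamma_{l+1})}{J_l}<\infty.$$
\end{lemma}

\begin{proof}
Suppose that some projection $e\neq0$ dominates no minimal projection. Take $J_l=4000\cdot4^l$ and $\Gamma_l=\tau(e)\exp(-2^l)$, and cut orthogonal projections of trace exactly $\Gamma_l/J_l$ out of $e$.

Otherwise $N$ is atomic and infinite dimensional, so $\I=\sum_nf_n$ for minimal projections $f_n$ with traces $c_1\ge c_2\ge\cdots>0$. Then $t_n=t_n(N)=\sum_{k>n}c_k$. For $i\ge0$ let $\nu_i$ be the least $n\ge1$ with $t_n\le\exp(-2^i)$. These integers are nondecreasing and tend to $\infty$, and
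$$\sum_i\frac{2^i}{\nu_i}\le\sum_i2^i\sum_{n\ge\nu_i}\frac1{n^2}\le2\sum_n\frac{\ln(1/t_n)}{n^2}<\infty.$$
Choose $i_0$ with $\nu_{i_0}\ge16000$, let $i_{l+1}$ be the least $i$ with $\nu_i\ge2\nu_{i_l}$, and put $n_l=\nu_{i_l}$. Since $\nu_{i_{l+1}-1}<2n_l$, we have $\sum_l2^{i_{l+1}}/n_l<\infty$. So the third requirement holds with
$$J_l=\lfloor n_l/4\rfloor,\qquad\Gamma_l=\tfrac14\exp(-2^{i_l}).$$

For $l\ge1$ split the integers in $(n_{l-1},n_{l+1}]$ into residue classes modulo $2J_l$, and keep the $J_l$ classes whose members have the parity of $l$. The sets obtained, for all $l$ together, are disjoint. Let $e_{lj}$ be the sum of the $f_n$ over the $j$th class kept at stage $l$. Then $W_l\le t_{n_{l-1}}\le\exp(-2^{l-1})$.

Finally, $n_l-2J_l\ge n_{l-1}$. So for each $n\in[n_l,n_{l+1}]$ every class has a member $n'$ with $n-2J_l<n'\le n$, and then $c_{n'}\ge c_n$. Each $n'$ arises from at most $2J_l$ values of $n$. Hence
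$$2J_l\,\tau(e_{lj})\ge t_{n_l-1}-t_{n_{l+1}}\ge\exp(-2^{i_l})-\exp(-2^{i_{l+1}})\ge2\Gamma_l ,$$
which is the first requirement.
\end{proof}

\begin{theorem}\label{moment}
Let $N$ and $e_{lj}$ be as in Lemma {\rm \ref{select}}, with $N$ not quasianalytic. There is a constant $R$ such that for every complex sequence $(b_m)$ with $|b_m|\le1$, there are scalars $z_{lj}$ with $|z_{lj}|\le R$ for which $a=\sum z_{lj}e_{lj}$ satisfies
$$\tau(a^m)=b_m,\qquad m\in\Ndb.$$
\end{theorem}

\begin{proof}
Write $w_{lj}=\tau(e_{lj})$, $d_0=0$ and $d_l=\lfloor J_l/4000\rfloor$. We first choose a radius for each block. Let
$$\eta_l=\frac1{l^2}+\frac1{d_{l-1}+1}\,\ln\frac{10^4\,2^{l+1}l^2}{\Gamma_l},\qquad l\in\Ndb.$$
Since $1-e^{-\eta_l}\ge1/(2l^2)$, we have
\begin{equation}\label{eta}
\Gamma_l^{-1}\sum_{m>d_{l-1}}e^{-m\eta_l}\le10^{-4}\,2^{-l}.
\end{equation}
As $\Gamma_l\le W_l\le\exp(-2^{l-1})$, the logarithm in $\eta_l$ is $O(\ln(1/\Gamma_l))$. Thus $C=\sum\eta_l$ is finite by Lemma \ref{select}. Choose $l_0$ so that
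$$\sum_{l>l_0}W_l\exp\big(6l^2(C+12l)\big)\le1,$$
and put $\delta_l=6$ for $l\le l_0$ and $\delta_l=l^{-2}$ for $l>l_0$. Define
$$s_0=1,\qquad r_l=s_{l-1}e^{\eta_l},\qquad s_l=r_le^{2\delta_l}.$$
Then $R=\sup s_l<\infty$. Also $\ln r_l\le C+12l$, so that
\begin{equation}\label{loss}
\sum_l\kappa(r_l,\delta_l)W_l\le1,\qquad\text{and}\qquad\sum_lW_l<1.
\end{equation}

Fix $L\in\Ndb$. We shall solve the first $d_L$ moment equations using the first $L$ blocks. For $p=\sum a_mz^m\in V_{d_L}$ let $p_l$ be its truncation to degree $d_l$. The formula
$$\|p\|_*=\max_{1\le l\le L}\Gamma_l\|p_l\|_{r_l}$$
defines a norm on $V_{d_L}$. If $\|p\|_*=1$, then Cauchy's estimate gives $|a_m|\le\Gamma_l^{-1}r_l^{-m}$ for $d_{l-1}<m\le d_l$. So by \eqref{eta},
$$\sum_{m>d_k}|a_m|s_k^m\le\sum_{l>k}\Gamma_l^{-1}\sum_{m>d_{l-1}}(s_{l-1}/r_l)^m\le10^{-4},\qquad0\le k\le L.$$
In particular, for such $p$ and $1\le l\le L$ we have
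\begin{equation}\label{small}
\|p-p_l\|_{s_l}\le10^{-4},\qquad\|p_l\|_1\le10^{-4},\qquad\Big|\sum_ma_mb_m\Big|\le10^{-4}.
\end{equation}

For each $l\le L$ apply Lemma \ref{block} to the $l$th block, with $d_l$, $r_l$, $\delta_l$ and $\epsilon=10^{-4}/L$. We obtain continuous maps $z_{lj}:V_{d_l}\to\{|z|\le s_l\}$. Set
$$F_m(p)=\sum_{l\le L}\sum_jw_{lj}\,z_{lj}(p_l)^m-b_m,\qquad1\le m\le d_L.$$
If $\|p\|_*=1$, then \eqref{small}, Lemma \ref{block} and \eqref{loss} give
\begin{align*}
\re\sum_ma_mF_m(p)&\ge\sum_{l\le L}\re\sum_jw_{lj}\,p_l(z_{lj}(p_l))-2\cdot10^{-4}\\
&\ge10^{-3}\sum_{l\le L}\Gamma_l\|p_l\|_{r_l}-4\cdot10^{-4}>0.
\end{align*}
It follows that the continuous map $F(p)=\sum_m\overline{F_m(p)}\,z^m$ has a zero in the closed unit ball of $\|\cdot\|_*$. For otherwise Brouwer's theorem gives $p$ with $p=-F(p)/\|F(p)\|_*$, and for this $p$ the sum $\sum_ma_mF_m(p)$ is negative.

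We have found points $z_{lj}^{(L)}$ of modulus at most $R$, which we take to be $0$ for $l>L$, with $\sum_{l,j}w_{lj}(z^{(L)}_{lj})^m=b_m$ for $1\le m\le d_L$. Let $L\to\infty$ along a subsequence on which every coordinate converges, and apply dominated convergence.
\end{proof}

\section{Traces which are not atomic}\label{diffuse}

A $C^*$-algebra need not contain the projections used above. If the trace is not atomic, we can use continuous functions of one selfadjoint element instead.

\begin{lemma}\label{poisson}
Let $\mu$ be a compactly supported probability measure on $\Rdb$ which is not purely atomic. There is a continuous $f:\Rdb\to\Cdb$, vanishing at $0$ and on a set of positive measure, with $\int f^m\,d\mu=1$ for all $m\in\Ndb$.
\end{lemma}

\begin{proof}
Choose disjoint compact sets $C,C'\subset\Rdb\setminus\{0\}$ of positive measure which contain no atoms, and let $\alpha=\mu(C)$. Choose continuous $g_n:\Rdb\to[0,1]$, equal to $1$ on $C$, and vanishing on $C'\cup\{0\}$ and outside the $\frac1n$-neighborhood of $C$, with $\int_{\Rdb\setminus C}g_n\,d\mu\le2^{-n}\alpha/8$. Let $\beta=\sum g_n$ and $\rho=\beta/(1+\beta)$, where $\rho=1$ on $C$. Then $\rho$ is continuous, and $\rho<1$ off $C$. The function $\theta(t)=\mu(C\cap(-\infty,t])/\alpha$ is also continuous, and it carries $\mu_{|C}$ to $\alpha$ times Lebesgue measure on $[0,1]$.

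The Poisson kernel $P_z(s)=(1-|z|^2)/|e^{2\pi is}-z|^2$ satisfies $|P_z-1|\le2|z|/(1-|z|)$. Let $R=1+8/\alpha$, and let $X$ be the compact convex set of nondecreasing $2$-Lipschitz maps $[0,1]\to[0,1]$. For $\varphi\in X$ put
$$u_\varphi(t)=\rho(t)e^{2\pi i\varphi(\theta(t))},\qquad q_\varphi=P_{1/R}-\int_{\Rdb\setminus C}P_{u_\varphi(t)}\,d\mu(t).$$
Then $|q_\varphi-\alpha|\le\alpha/2$ and $\int_0^1q_\varphi=\alpha$. So the inverse function of $s\mapsto\alpha^{-1}\int_0^sq_\varphi$ belongs to $X$. It depends continuously on $\varphi$ by dominated convergence, so by Schauder's theorem it equals $\varphi$ for some $\varphi\in X$. This $\varphi\circ\theta$ carries $\mu_{|C}$ to $q_\varphi\,ds$. Hence
$$\int u_\varphi^m\,d\mu=\int_0^1e^{2\pi ims}P_{1/R}(s)\,ds=R^{-m},\qquad m\in\Ndb.$$
Take $f=Ru_\varphi$.
\end{proof}

The construction of $h$ in the next proof is a simple relative of Thiel's construction of Haar unitaries \cite{Thi}.

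\begin{proposition}\label{nonatomic}
Let $z$ be a central projection of $N=\pi(M)''$ such that $zN$ has no minimal projections. Let $H$ be a hereditary $C^*$-subalgebra of $M$ with $z\pi(H)\ne(0)$. Then there exists $a\in H$ with $\Delta_\tau(a)=0$ and $\tau(a^m)=1$ for all $m\in\Ndb$.
\end{proposition}

\begin{proof}
It suffices to find a selfadjoint $h\in H$ whose distribution is not purely atomic, and to take $a=f(h)$ with $f$ from Lemma \ref{poisson}.

We construct hereditary subalgebras $H_w$, indexed by finite words $w$ in the signs $\pm$, starting from $H_\emptyset=H$. Given $H_w$, the weak* closure of $z\pi(H_w)$ is a corner $p_wNp_w$ with no minimal projections. It therefore contains a selfadjoint unitary of trace $0$. By Kaplansky's density theorem there is a selfadjoint contraction $b_w\in H_w$ such that the spectral projections $p_{w\pm}$ of $\pm z\pi(b_w)$ for $(\frac12,1]$ both have trace at least $\frac12(1-4^{-|w|-1})\tau(p_w)$. Let $H_{w\pm}$ be the hereditary subalgebra generated by $(\pm b_w-\frac12)_+$. Note that $\tau(p_w)\le(5/8)^{|w|}$, and that $p=\inf_n\sum_{|w|=n}p_w$ is nonzero.

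The $H_w$ with $w$ of a given length are mutually orthogonal. So with $g(t)=\max(-1,\min(1,2t))$ we may define
$$h=\sum_{n\ge0}4^{-n}\sum_{|w|=n}g(b_w)\in H.$$
If $w=w_0\cdots w_{n-1}$, then $\pi(h)$ commutes with $p_w$, and its spectrum on the range of $p_w$ lies within $\frac43\,4^{-n}$ of $\sum_{k<n}w_k4^{-k}$. For fixed $n$ these intervals are disjoint. Thus $E\mapsto\tau(p\,\chi_E(\pi(h)))$ is a nonzero measure without atoms, and it is dominated by the distribution of $h$.
\end{proof}

\section{The full Jensen inequality}\label{jensen}

If $\tau(x^m)=0$ for all $m\in\Ndb$, then $\tau(\cdot)\I$ is a $\tau$-preserving $\Cdb\I$-character on the closed algebra generated by $\I$ and $x$. We call it the character \emph{associated with} $x$. The hypothesis on $x$ says precisely that $a=\I+x$ satisfies $\tau(a^m)=1$ for all $m\in\Ndb$.

\begin{theorem}\label{main}
Let $M$ be a unital $C^*$-algebra with a tracial state $\tau$, and let $N=\pi(M)''$. The following are equivalent:
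\begin{itemize}
\item[{\rm (1)}] $\Delta_\tau(\I+x)=1$ for every $x\in M$ with $\tau(x^m)=0$ for all $m\in\Ndb$.
\item[{\rm (2)}] For all $D\subset A\subset M$, every $\tau$-preserving $D$-character $\Phi$ on $A$ satisfies $\Delta_\tau(\Phi(a))\le\Delta_\tau(a)$ for all $a\in A$.
\item[{\rm (3)}] Every such $\Phi$ satisfies $\Delta_\tau(\Phi(a))=\Delta_\tau(a)$ for all $a\in A$.
\end{itemize}
These conditions hold if $N$ is quasianalytic, and they fail if $N$ is not atomic. If $M$ is a von Neumann algebra and $\tau$ is normal, then they hold if and only if $N$ is quasianalytic.
\end{theorem}

\begin{proof}
We introduce a fourth condition:
\begin{itemize}
\item[(4)] $N$ is atomic, and whenever $x\in M$ satisfies $\tau(x^m)=0$ for all $m\in\Ndb$, all the matrices $x_i$ are nilpotent.
\end{itemize}

(3) $\Rightarrow$ (1) \ Use the character associated with $x$.

(1) $\Rightarrow$ (2) \ If $x\in\Ker\Phi$ then $\tau(x^m)=\tau(\Phi(x)^m)=0$. Now apply Lemma \ref{arv}.

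(2) $\Rightarrow$ (4) \ Using associated characters, we see that $\Delta_\tau(a)\ge1$ whenever $\tau(a^m)=1$ for all $m$. So $N$ is atomic, by Proposition \ref{nonatomic} with $H=M$. If $x$ is as in (4) and $\lambda\ne0$, then $\Delta_\tau(\I-x/\lambda)\ge1$. Hence $\lambda$ is not an eigenvalue of any $x_i$.

(4) $\Rightarrow$ (3) \ For $a\in A$ we have $a^m-\Phi(a)^m\in\Ker\Phi$. So $a_i^m-\Phi(a)_i^m$ is nilpotent, and has trace zero, for every $m$. Thus $a_i$ and $\Phi(a)_i$ have the same characteristic polynomial, and hence the same determinant.

Next suppose that $N$ is quasianalytic, hence atomic, and let $x$ be as in (4). The measure $\mu_x-\delta_0$ annihilates the polynomials, and $\mu_x$ has mass at most $t_n(N)$ outside some set of at most $n$ points. Lemma \ref{unique} with $\rho=0$ gives $\mu_x=\delta_0$. So (4) holds.

Finally, suppose that $M$ is a von Neumann algebra, that $\tau$ is normal, and that the summand $N$ of $M$ is not quasianalytic. Theorem \ref{moment} gives $a=\sum z_{lj}e_{lj}\in N$ with $\tau(a^m)=1$ for all $m$. Since $\sum\tau(e_{lj})<1$, we have $\Delta_\tau(a)=0$. So (1) fails for $x=a-\I$.
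\end{proof}

{\bf Example.} Let $M=\ell^\infty$, with weights proportional to $\exp(-n/\ln^s(n+1))$, where $s\ge0$. Then $\ln(1/t_n)\sim n/\ln^sn$. Thus the full Jensen equality holds if $s\le1$, whereas for $s>1$ there exists $x$ with $\tau(x^m)=0$ for all $m$ and $\Delta_\tau(\I+x)=0$.

\section{The existence of Jensen measures}\label{existence}

We now allow the trace to be changed, as in the question from \cite{BL}. The first step is the separation argument behind Bishop's theorem \cite{Bis,Gam}, applied to the set of tracial states.

\begin{proposition}\label{minimax}
A $D$-character $\Phi$ on $A\subset M$ has a Jensen measure if and only if for each $a\in A$ with $\Phi(a)=\I$ there is a tracial state $\psi$ on $M$ with $\Delta_\psi(a)\ge1$.
\end{proposition}

\begin{proof}
Necessity is clear. Conversely, assume the condition, so that the compact convex set $T$ of tracial states is nonempty. Suppose that there is no Jensen measure. By Lemma \ref{arv} and compactness, there are $a_1,\dots,a_n\in\I+\Ker\Phi$ and $\epsilon>0$ such that the continuous affine map
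$$\psi\mapsto\big(\psi(\ln(|a_k|+\epsilon\I))\big)_{k=1}^n$$
sends $T$ to a set disjoint from $[0,\infty)^n$. Separating these sets gives $m_k\ge0$ with $\sum_km_k\psi(\ln(|a_k|+\epsilon\I))<0$ for all $\psi\in T$. After perturbing and scaling we may assume that $m_k\in\Ndb$. Then $a=a_1^{m_1}\cdots a_n^{m_n}$ has $\Phi(a)=\I$ and $\Delta_\psi(a)<1$ for all $\psi\in T$, a contradiction.
\end{proof}

\begin{theorem}\label{bishop}
Let $M$ be a unital $C^*$-algebra with a tracial state $\tau$.
\begin{itemize}
\item[{\rm (1)}] If $N_{\rm nc}$ is quasianalytic, then every $\tau$-preserving $D$-character on a subalgebra of $M$ has a Jensen measure.
\item[{\rm (2)}] Suppose either that $N_{\rm nc}$ is not atomic, or that $M$ is a von Neumann algebra, $\tau$ is normal, and $N_{\rm nc}$ is not quasianalytic. Then there exist $a\in M$, and a $\tau$-preserving $\Cdb\I$-character $\Phi$ on the closed algebra generated by $\I$ and $a$, such that $\Phi(a)=\I$ but $\Delta_\psi(a)=0$ for every tracial state $\psi$ on $M$.
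\end{itemize}
In particular, if $M$ is a von Neumann algebra and $\tau$ is normal, then all $\tau$-preserving $D$-characters have Jensen measures if and only if $N_{\rm nc}$ is quasianalytic.
\end{theorem}

\begin{proof}
(1) We check the condition in Proposition \ref{minimax}. Let $\Phi(a)=\I$, so that $\tau(a^m)=1$ for all $m$. Let $\rho$ be the norm of the component of $\pi(a)$ in $N_{\rm c}$. If $\rho\ge1$, then a suitable character of $N_{\rm c}$ gives a multiplicative state $\psi$ on $M$ with $\Delta_\psi(a)=|\psi(a)|\ge1$.

Suppose that $\rho<1$. The part of $\mu_a$ coming from $N_{\rm c}$ is carried by $\{|z|\le\rho\}$. The part coming from $N_{\rm nc}$ has mass at most $t_n(N_{\rm nc})$ outside some set of at most $n$ points. By Lemma \ref{unique}, $\mu_a-\delta_1$ vanishes on $\{|z|>\rho\}$. Hence $\mu_a=\delta_1$, and $\Delta_\tau(a)=1$.

(2) It is enough to find $y\in M$ with $y^2=0$, and $a$ in the hereditary subalgebra $H$ generated by $y^*y$, with $\tau(a^m)=1$ for all $m$. Indeed in the GNS representation of any tracial state $\psi$ the image of $y$ has a nontrivial kernel, since its square is zero. The image of $H$ annihilates this kernel, so $\Delta_\psi(a)=0$. We then take $\Phi$ to be the character associated with $a-\I$.

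Suppose that $N_{\rm nc}$ is not atomic, and let $zN\neq(0)$ be a summand of it with no minimal projections. Since $zN$ is not commutative, there is a selfadjoint $b\in M$ with $z\pi(b)$ not central. There must be $v\in M$ and continuous functions $g_1,g_2$ with $g_1g_2=0$, such that $y=g_1(b)vg_2(b)$ has $z\pi(y)\ne0$. For otherwise all the spectral projections of $z\pi(b)$ would be central. Clearly $y^2=0$, and Proposition \ref{nonatomic} supplies $a$.

In the remaining case $N_{\rm nc}=\prod_iM_{k_i}$ is a summand of $M$, with every $k_i\ge2$. Choose a partial isometry $y\in N_{\rm nc}$ with $y^2=0$, such that $e=y^*y$ is diagonal and has rank $\lfloor k_i/2\rfloor\ge k_i/3$ in the $i$th factor. Within each factor we may map the diagonal matrix units, at most three to one, to those below $e$. This shows that
$$t_{3n}(N_{\rm nc})\le3\,t_n(eNe),\qquad n\in\Ndb.$$
So $eNe$, with the restriction of $\tau$, is not quasianalytic. Theorem \ref{moment} supplies $a\in eNe=H$.
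\end{proof}

\begin{corollary}
Let $M$ be a simple unital $C^*$-algebra with a tracial state $\tau$. All $\tau$-preserving $D$-characters on subalgebras of $M$ have Jensen measures if and only if $M$ is finite dimensional.
\end{corollary}

\begin{proof}
If $M$ is infinite dimensional then it has no nonzero finite dimensional representations, so that $N=N_{\rm nc}$ is not atomic. If $M$ is finite dimensional then $N$ is quasianalytic.
\end{proof}

{\bf Remarks.} 1) \ The answer to the question in \cite{BL} remains negative if the containing $C^*$-algebra is required to be the $C^*$-envelope. Let $A$, $\Phi$ and $a$ be as in Theorem \ref{bishop} (2); for example one may take $M=C([0,1],M_2)$ with the Lebesgue trace. Let $\tilde A$ consist of the $F\in C(\Tdb,M)$ which extend holomorphically to $\Ddb$ with $F(0)\in A$. Then $F\mapsto\Phi(F(0))$ is a character which preserves the trace $F\mapsto\int_0^1\tau(F(e^{2\pi is}))\,ds$. It has no Jensen measure, as the constant function $a$ shows. But $\tilde A$ contains the unitaries $\zeta\mapsto\zeta u$, for $u$ unitary in $M$, and these generate $C(\Tdb,M)$. So $C(\Tdb,M)$ is the $C^*$-envelope of $\tilde A$.

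\medskip

2) \ In the atomic case the necessity of quasianalyticity does not extend to all $C^*$-algebras. Give $N=\prod_{i=1}^\infty M_2$ a faithful normal tracial state which is not quasianalytic, and let $M$ be the unitization of the $c_0$-sum of the factors. Every element of $M$ has countable spectrum. So by Theorem \ref{spec} (1) the full Jensen equality holds in $M$, although by Theorem \ref{bishop} Jensen measures can fail to exist in its von Neumann completion $N$.

\end{document}
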